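\documentclass[12pt]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\noindent{\LARGE\bf Open/Closed String Dualities at Any Dyson Index:}
\vskip .25cm
\noindent{\LARGE\bf Matrix Models and Dual Contours}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\sc Abstract:} We extend the open/closed duality of topological gravity coupled to matter from hermitian matrices to every Dyson index $\beta>0$. This includes the real symmetric and quaternionic models of unoriented strings. We integrate out one source eigenvalue of the $\beta$-deformed generalized Kontsevich model with a potential of degree $p+1$, and find that it is replaced by $p-1$ inverse determinants, integrated over dual contours. The result is an exact identity between convergent integrals. It holds for any polynomial potential and can be iterated to remove any number of eigenvalues. In the genus expansion, it equates an open/closed partition function to a shift of the closed string background, and it has a partner with $p-1$ ordinary determinants. We also prove that for $p\ge3$ a duality with a single determinant, of the type found by Ashok and Troost, exists only at $\beta=2$.

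\tableofcontents

\section{Introduction}

Two-dimensional topological gravity is a string theory simple enough for its dualities to be proven. When it is coupled to matter of type $p$, its closed sector is computed by the generalized Kontsevich model \cite{K,AvM}. Its open sector has been given a geometric foundation in terms of Riemann surfaces with boundary \cite{PST,BCT}.

Open/closed duality states that adding a D-brane to this theory amounts to changing the closed string background \cite{GR,HHKS}. Buryak and Tessler made the statement precise for pure gravity \cite{BT}. Ashok and Troost did so for all $p$ \cite{AT}. They showed that one extra source eigenvalue in the hermitian model is the Fourier transform of one determinant insertion, and identified the result with a wave function of the KP hierarchy. The subject has since been developed in several directions. For pure gravity, the number of boundaries is tracked by the Kontsevich--Penner model \cite{ABT,Wang}. Several determinants fit into an open-closed-open triality \cite{GM}, and the geometric meaning of the wave function has been established in genus one \cite{TZ}. These works concern hermitian matrices and oriented world sheets.

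Unoriented world sheets arise from real symmetric or quaternionic matrices \cite{MW}, which have Dyson index $\beta=1$ and $\beta=4$. The closed sector of pure gravity has recently been studied for all $\beta$ \cite{Weber,CGGO}. On the matrix side, Desrosiers proved dualities for determinants in the Gaussian and chiral $\beta$-ensembles and obtained a $\beta$-deformed Airy integral from them \cite{Des}. Ward identities for higher potentials were found in \cite{MOP}. To our knowledge, no open/closed duality with matter is known for $\beta\neq2$. The hermitian derivation uses the Harish-Chandra--Itzykson--Zuber formula and the KP times, and both are lost. Moreover, for $p\geq 3$ the integral over the off-diagonal entries is not Gaussian.

In this paper, we perform that integral exactly, for all $\beta>0$ and all polynomial potentials $V$ of degree $p+1\geq 3$. Up to an explicit elementary factor, the partition function with one extra source eigenvalue $x$ is
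\begin{align}
Z_{N+1}(X,x)\ \propto\ &\int \prod_{a=1}^{p-1} ds_a\, e^{\alpha (V(s_a)-x s_a)}\prod_{a<b}(s_b-s_a)\nonumber\\
&\times\int [dM]_N\, e^{-\alpha\Tr(V(M)-XM)}\prod_{a=1}^{p-1}\det(M-s_a)^{-\beta/2}\,. \label{intro}
\end{align}
Theorem \ref{exact} gives the contours, the constant and the extension to any number of eigenvalues. Theorem \ref{formal} turns the identity into an open/closed duality in the genus expansion. Proposition \ref{nogo} shows that the single determinant of \cite{AT} cannot be retained when $p\ge 3$ and $\beta\ne2$.

We proceed as follows. In section \ref{duality} we define the model, integrate out eigenvalues with the help of an exchange identity, and interpret the result. The exchange identity is proven in section \ref{exchange}. In section \ref{constraints} we use the Dunkl constraints to describe the closed string background and to pass from inverse to ordinary determinants, and we prove Proposition \ref{nogo}. We conclude in section \ref{conclusions}. Appendix \ref{norm} fixes a normalization, appendix \ref{laplace} constructs the genus expansion, and appendix \ref{pure} checks the duality at first order for pure gravity.

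\section{The Open/Closed String Duality at Any Dyson Index}
\label{duality}

We first derive an identity between convergent integrals at finite $N$. We then expand it in the string coupling and read it as an open/closed duality.

\subsection{An Overview}

At any $\beta$, the angular integral of the matrix model obeys a recursion in $N$ over interlacing eigenvalues. Integrating out one row and column therefore leaves an $(N+1)$-fold integral, which is a minor of a matrix of periods. We trade it for the complementary minor of the dual periods. The latter has size $p-1$, whatever the value of $N$.

The ingredients of this step have a history. Transformations between interlacing integrals of different dimension go back to Dixon \cite{Dixon}, and were generalized in \cite{Rains,RS}. The identity we need is a confluent member of this family. The relation between periods and dual periods is that of \cite{CM}, and we use it in the form of the bilinear concomitant of \cite{Bertola}. Determinants of confluent periods were computed in \cite{Terasoma}. We give a self-contained proof, since we need specific contours and constants. Our iteration of the identity is analogous to sequential deconfinement in gauge theory, see e.g.\ \cite{BCPS}.

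\subsection{The Deformed Kontsevich Model Extended}

We fix an integer $p\ge2$, a coupling $\alpha>0$ and $\theta=\beta/2>0$. The potential $V(u)$ is a complex polynomial with leading term $u^{p+1}/(p+1)$. We identify a list of numbers with a diagonal matrix, and write
\begin{equation}
\Delta(m)=\prod_{i<j}(m_j-m_i)\,,\qquad \Delta(m,t)=\prod_{i,a}(m_i-t_a)\,.
\end{equation}

\subsubsection*{The Contours}

Let $\zeta=e^{2\pi i/(p+1)}$. The weight $e^{-\alpha V}$ decays along the rays $\zeta^a\mathbb{R}_+$, which we call valleys. Choose $\ell\in\{1,\dots,p\}$. The matrix contour $C$ comes in along $\zeta^\ell\mathbb{R}_+$ and leaves along $\mathbb{R}_+$. For odd $p$ it can be the real line. Each of the $p-1$ unused valleys is enclosed by a dual contour made of two rays,
\begin{equation}
\check C_a=\zeta^a\big(1+e^{\pm i\pi/(p+1)}\,\mathbb{R}_+\big)\,,\qquad a\in\{1,\dots,p\}\setminus\{\ell\}\,,
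\end{equation}
along which $e^{+\alpha V}$ decays. We denote their union by $\check C$. These $p$ contours are at positive distance from each other.

Points on a contour are always ordered along it. Every difference of two points then has a continuous argument on our integration domains, so its powers are defined up to a constant phase. We write $\doteq$ for equality up to a phase that depends only on $p$, $\ell$, $\beta$, the numbers of variables and the choice of branches. We write $s\prec t$ when $t$ has exactly one point on each of the arcs into which $s$ cuts the contours.

\subsubsection*{The Partition Functions}

Consider either the contour $C$, with $r=1$, or the system $\check C$, with $r=p-1$. For a list $t$ with $j+1$ points on each of the $r$ contours, we define recursively $K_0=1$ and
\begin{align}
K_{j+1}(t;y_1,\dots,y_{j+1})=\frac{\Delta(t)}{\Gamma(\theta)^{rj}}\int_{s\prec t} & ds\,\Delta(s)^{1-2\theta}\Delta(t,s)^{\theta-1}\nonumber\\
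&\times e^{\alpha y_{j+1}(\Tr t-\Tr s)}K_j(s;y_1,\dots,y_j)\,. \label{recursion}
\end{align}
We write $K_j$ for the kernel on $C$ and $\check K_j$ for the one on $\check C$. On $C$, this is the known recursion \cite{GK,Amri} for the multivariate Bessel function $B$, normalized by $B(m;0)=1$:
\begin{equation}
K_N(m;X)\doteq\prod_{j=1}^N\frac{\Gamma(\theta)}{\Gamma(j\theta)}\ \Delta(m)^{\beta}\,B(m;\alpha X)\,. \label{bessel}
\end{equation}
The function $B$ is entire, and symmetric in $m$ and in $X=(x_1,\dots,x_N)$. Formula \eqref{bessel} extends from the real line to $C$ by rotating the incoming ray. The deformed generalized Kontsevich integral is
\begin{equation}
Z_N(X)=\int_C dm\,e^{-\alpha\Tr V(m)}K_N(m;X)=:\int[dM]_N\,e^{-\alpha\Tr(V(M)-XM)}\,.
\end{equation}
For $\beta=1,2,4$ and $C=\mathbb{R}$, the measure $[dM]_N$ is a constant times the flat measure on real symmetric, hermitian or quaternionic hermitian matrices.

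We extend the model by $k$ stacks of $p-1$ inverse determinants, with sources $Y=(y_1,\dots,y_k)$:
\begin{equation}
Z_{N,k}(X;Y)=\int_{\check C}dt\,e^{\alpha\Tr V(t)}\check K_k(t;-Y)\int[dM]_N\,e^{-\alpha\Tr(V(M)-XM)}\prod_{a=1}^{k(p-1)}\det(M-t_a)^{-\theta}\,.
\end{equation}
Thus $Z_{N,0}=Z_N$. Since $\check K_1(t;-x)=\Delta(t)e^{-\alpha x\Tr t}$, the right hand side of \eqref{intro} is $Z_{N,1}(X;x)$.

All these multiple integrals converge absolutely. Indeed, on the real line, the integral of $\Delta(s)|\Delta(t,s)|^{\theta-1}$ over $s\prec t$ is a constant times $\Delta(t)^{2\theta-1}$ \cite{Dixon,Anderson}. Each contour is bi-Lipschitz to the real line. Differences between points on distinct contours are bounded below and grow at most linearly. By induction, \eqref{recursion} with absolute values inserted is at most $c\,|\Delta(t)|^{2\theta}e^{c\max|t_a|}$ for some $c$. The potential dominates this growth.

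\subsubsection*{Integrating Out}

Our tool is the following identity, which we prove in section \ref{exchange}.

\begin{proposition}[Exchange identity]\label{exch}
Let $U$ be a polynomial with leading term $u^{p+1}/(p+1)$, and let $E$ be the sum of its $p$ critical values. Let $m$ consist of $N$ distinct points on $C$, and $s$ of $n$ distinct points on $\check C$. Define
\begin{align}
A&=\int_{\mu\succ m}d\mu\,\Delta(\mu)\,\Delta(\mu,m)^{\theta-1}\Delta(\mu,s)^{-\theta}\,e^{-\alpha\Tr U(\mu)}\,,\nonumber\\
\check A&=\int_{t\succ s}dt\,\Delta(t)\,\Delta(t,s)^{\theta-1}\Delta(t,m)^{-\theta}\,e^{\alpha\Tr U(t)}\,,
\end{align}
where $\mu$ has $N+1$ points on $C$ and $t$ has $n+p-1$ points on $\check C$. Then
\begin{equation}
A\doteq c_{N,n}\left(\frac{\Delta(m)}{\Delta(s)}\right)^{2\theta-1}e^{-\alpha\Tr U(m)-\alpha\Tr U(s)}\,\check A\,, \label{exchangeformula}
\end{equation}
with
\begin{equation}
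c_{N,n}=\left(\frac{\alpha}{2\pi}\right)^{\frac p2-1}\left(\frac{\Gamma(\theta)}{\alpha^\theta}\right)^{N-n}e^{-\alpha E}\,. \label{constant}
\end{equation}
\end{proposition}

We apply it to $Z_{N+1,k}(X,x;Y)$, with $U(u)=V(u)-xu$ and $n=k(p-1)$. We call the matrix eigenvalues $\mu$ and the dual variables $s$. Inserting the recursion \eqref{recursion} for $K_{N+1}(\mu;X,x)$ and integrating over $\mu$ first, we have
\begin{align}
Z_{N+1,k}\doteq\frac{1}{\Gamma(\theta)^N}\int_C dm\int_{\check C}ds\ &\Delta(m)^{1-2\theta}e^{-\alpha x\Tr m}K_N(m;X)\nonumber\\
&\times e^{\alpha\Tr V(s)}\check K_k(s;-Y)\,A(m,s)\,.
\end{align}
We now substitute \eqref{exchangeformula}. The powers of $\Delta(m)$ cancel, and the exponentials of $m$ combine into $e^{-\alpha\Tr V(m)}$. The potential for $s$ cancels and leaves $e^{\alpha x\Tr s}$. What remains of the integral over $s$, at fixed $t$, is
\begin{equation}
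\frac{\Delta(t)}{\Gamma(\theta)^{n}}\int_{s\prec t}ds\,\Delta(s)^{1-2\theta}\Delta(t,s)^{\theta-1}e^{-\alpha x(\Tr t-\Tr s)}\check K_k(s;-Y)=\check K_{k+1}(t;-Y,-x)\,.
\end{equation}
It is multiplied by $e^{\alpha\Tr V(t)}\Delta(t,m)^{-\theta}$. We have arrived at our main result.

\begin{theorem}\label{exact}
Let $E(x)$ be the sum of the critical values of $V(u)-xu$. For all $\beta>0$, all $N,k\ge0$ and all complex sources,
\begin{equation}
Z_{N+1,k}(X,x;Y)\doteq\left(\frac{\alpha}{2\pi}\right)^{\frac p2-1}\alpha^{\theta(k(p-1)-N)}\,e^{-\alpha E(x)}\,Z_{N,k+1}(X;Y,x)\,. \label{main}
\end{equation}
In particular, $Z_{N+k}(X,Y)$ equals $Z_{N,k}(X;Y)\prod_j e^{-\alpha E(y_j)}$ times a non-zero constant.
\end{theorem}

The function $E(x)$ is at most linear in $x$, and vanishes for the monomial potential. Up to these factors, the extended model does not depend on how the sources are divided between the matrix and the determinants. At $N=0$ we obtain a dual description of the whole model of size $k$, with $k(p-1)$ eigenvalues in the potential $-V$. For $p=2$ and $\beta=1,2,4$, the determinants are those produced by a Gaussian integration of the off-diagonal block, as in \cite{ABT} for $\beta=2$.

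\subsection{The Closed and Open/Closed Genus Expansions}

We now take $V(u)=u^{p+1}/(p+1)$, which describes matter of type $p$, and set $X=\Lambda^p$ with $\Lambda=(\lambda_1,\dots,\lambda_N)$. The inverse propagator is
\begin{equation}
h(\lambda,\lambda')=\frac{V'(\lambda)-V'(\lambda')}{\lambda-\lambda'}\,,\qquad h(\lambda,\lambda)=V''(\lambda)\,.
\end{equation}
The expansion of $Z_N$ around $M=\Lambda$ is the formal series $Z_N^{(0)}\tau(\Lambda)$, where
\begin{equation}
Z^{(0)}_N=\prod_i e^{-\alpha(V(\lambda_i)-x_i\lambda_i)}\sqrt{\frac{2\pi}{\alpha V''(\lambda_i)}}\ \prod_{i<j}\big(\alpha h(\lambda_i,\lambda_j)\big)^{-\theta}\,,\qquad\tau=1+O(1/\alpha)\,. \label{oneloop}
\end{equation}
We denote normalized expectation values in this expansion by $\langle\cdot\rangle$. Both $\tau$ and $\langle\cdot\rangle$ are constructed for all $\beta$ in appendix \ref{laplace}. At $\beta=2$, the series $\tau$ is the closed string partition function used in \cite{AT}.

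For $\beta\ne2$, the series $\tau$ is not a power series in the times $\Tr\Lambda^{-n}$, as the example of appendix \ref{pure} shows. The closed string background is instead the density
\begin{equation}
\rho=\sum_i\delta_{\lambda_i}\,.
\end{equation}
We call an expression \emph{universal} if it is a finite sum of integrals $\int f\,\rho(d\lambda_1)\cdots\rho(d\lambda_n)$, where each $f$ is an $N$-independent polynomial in $\theta^{\pm1}$, the $\lambda_i$ and the $1/h(\lambda_i,\lambda_j)$, with $i=j$ allowed. A universal expression makes sense when the points of $\rho$ carry arbitrary weights. It is determined by its values at unit weights: letting points collide produces all positive integer weights, and the dependence on the weights is polynomial.

On the open side we need a Fourier transform. Set $x=z^p$. The critical points of $U(u)=V(u)-z^pu$ are $z$ and $z_a=e^{2\pi ia/p}z$, for $a=1,\dots,p-1$. We define $\Phi_\alpha[f](z)$ as the formal Gaussian expansion of
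\begin{equation}
\int\prod_{a=1}^{p-1}ds_a\ \Delta(s)\,e^{\alpha\Tr(V(s)-z^ps)}f(s)
\end{equation}
around $s_a=z_a$, normalized so that its leading term is $f(z_1,\dots,z_{p-1})$. Note that $h(z,\lambda)=\prod_a(\lambda-z_a)$. We choose the branches of $\det h(z,\Lambda)^{-\theta}$ and $\det(\Lambda-z_a)^{-\theta}$ compatibly.

\begin{theorem}\label{formal}
Every coefficient of $\tau(\Lambda)$ is universal, so that $\tau=\tau[\rho]$ is a functional of the background, independent of $N$. For all $\beta>0$ and $p\ge2$, as series in $1/\alpha$,
\begin{align}
\det h(z,\Lambda)^{-\beta/2}\ \tau[\rho+\delta_z]&=\Phi_\alpha\Big[\tau[\rho]\,\Big\langle\prod_{a=1}^{p-1}\det(M-s_a)^{-\beta/2}\Big\rangle\Big](z)\,, \label{antibranes}\\
\det h(z,\Lambda)\ \tau\big[\rho-\tfrac2\beta\delta_z\big]&=\Phi_{-2\alpha/\beta}\Big[\tau[\rho]\,\Big\langle\prod_{a=1}^{p-1}\det(M-s_a)\Big\rangle\Big](z)\,. \label{branes}
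\end{align}
\end{theorem}

We prove \eqref{antibranes} in subsection \ref{saddle} and the other statements in section \ref{constraints}. Determinants are usually read as branes and inverse determinants as anti-branes. A shift of the background on one sheet of the curve $x=z^p$ is thus dual to one anti-brane, or one brane, on each of the \emph{other} sheets.

Let us compare with the hermitian case. In our notation, the duality of \cite{AT} reads
\begin{equation}
\det(\Lambda-z)\,\tau[\rho+\delta_z]=\Phi^{\rm AT}\big[\tau[\rho]\langle\det(M-s)\rangle\big](z)\qquad(\beta=2)\,, \label{ATformula}
\end{equation}
where $\Phi^{\rm AT}$ is the normalized expansion of $\int ds\,e^{-\alpha U(s)}$ around $s=z$. For $p=\beta=2$, only odd times appear in $\tau$, so $-\delta_{-z}$ and $\delta_z$ are the same shift. Equation \eqref{branes} with $z\to-z$ is then exactly \eqref{ATformula}. For $\beta=2$ and general $p$, equations \eqref{antibranes} and \eqref{ATformula} are two expressions for the same shifted partition function. Together, they show that one brane is equivalent to $p-1$ anti-branes, up to the factor $\det(\Lambda^p-z^p)$. It is the second description that extends to all $\beta$.

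\section{The Exchange of Contours}
\label{exchange}

In this section we prove Proposition \ref{exch}, and then expand it to obtain \eqref{antibranes}.

\subsection{The Bilinear Relation}

Collect the points $m$ and $s$ into one list $b$. Give $b_j$ the exponent $\kappa_j=\theta$ if it lies on $C$, and $\kappa_j=1-\theta$ if it lies on $\check C$. We set $d=N+n+p$ and
\begin{equation}
P(u)=\prod_j(u-b_j)\,,\qquad H(u)=e^{-\alpha U(u)}\prod_j(u-b_j)^{\kappa_j}\,,\qquad\omega=\frac HP\,,\qquad\check\omega=\frac1H\,.
\end{equation}
The points cut $C$ into $N+1$ arcs $\gamma$, and $\check C$ into $d-N-1$ arcs $\check\gamma$. Writing the Vandermonde factors as determinants gives
\begin{equation}
A\doteq\det\Big(\int_\gamma u^i\omega\,du\Big)_{0\le i\le N}\,,\qquad\check A\doteq\det\Big(\int_{\check\gamma}v^j\check\omega\,dv\Big)_{0\le j\le d-N-2}\,.
\end{equation}

We have $H'=Q\omega$, where $Q$ is a polynomial with leading term $-\alpha u^d$. It follows that $(P\check\omega)'=(P'-Q)\check\omega$, and therefore
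\begin{equation}
\p_u\frac{H(u)\check\omega(v)}{u-v}+\p_v\frac{\omega(u)P(v)\check\omega(v)}{u-v}=J(u,v)\,\omega(u)\check\omega(v)\,, \label{concomitant}
\end{equation}
with
\begin{equation}
J(u,v)=\frac{Q(u)-Q(v)}{u-v}-\frac{P(u)-P(v)-(u-v)P'(v)}{(u-v)^2}\,.
\end{equation}
This is a polynomial of total degree $d-1$, with top part $-\alpha\sum_{i+j=d-1}u^iv^j$.

To each dual arc we attach the polynomial $f_{\check\gamma}(u)=\int_{\check\gamma}J(u,v)\check\omega(v)\,dv$. Since $\theta>0$, the function $P\check\omega$ vanishes at both ends of $\check\gamma$. Integrating \eqref{concomitant} therefore gives, for $u$ off $\check\gamma$,
\begin{equation}
f_{\check\gamma}(u)\,\omega(u)=\p_u\Big(H(u)\int_{\check\gamma}\frac{\check\omega(v)\,dv}{u-v}\Big)\,. \label{primitive}
\end{equation}
The function in brackets vanishes at the points $m_i$ and at infinity in the valleys. Across $\check\gamma$ it jumps by $\pm2\pi iH\check\omega\doteq2\pi$.

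For each arc $\check\gamma\subset\check C_a$, choose a transversal path from infinity in the valley $0$ to infinity in the valley $a$. We require that it avoids the points $b$, crosses $\check\gamma$ once and meets $\check C$ nowhere else. The arcs $\gamma$ and the transversal paths form $d$ cycles. Let $\Pi$ be the $d\times d$ matrix of periods of $u^i\omega$, $0\le i<d$, over these cycles.

We compute in two ways the determinant of the periods of $\omega$ times the $d$ polynomials $1,u,\dots,u^N$ and $f_{\check\gamma}$. By \eqref{primitive}, the form $f_{\check\gamma}\,\omega$ has period $\doteq2\pi$ on its own transversal path, and zero on all other cycles. The determinant is thus block triangular and $\doteq(2\pi)^{d-N-1}A$.

On the other hand, it equals $\det\Pi$ times the determinant of the coefficients of $u^{N+1},\dots,u^{d-1}$ in the $f_{\check\gamma}$. The coefficient of $u^i$ is $-\alpha\int_{\check\gamma}v^{d-1-i}\check\omega\,dv$, plus a combination of lower moments that is the same for all arcs. This last determinant is therefore $\doteq\alpha^{d-N-1}\check A$. We conclude that
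\begin{equation}
A\doteq\left(\frac{\alpha}{2\pi}\right)^{d-N-1}\check A\,\det\Pi\,. \label{minors}
\end{equation}

\subsection{The Determinant of Periods}

We pass to the basis of forms $H/(u-b_j)$ and $u^lH$, with $0\le l<p$. This multiplies $\det\Pi$ by $\pm\Delta(b)$. Modulo total derivatives, the derivative with respect to $b_1$ acts on the basis as
\begin{align}
\frac{H}{u-b_j}&\ \mapsto\ \frac{\kappa_1}{b_1-b_j}\Big(\frac H{u-b_j}-\frac H{u-b_1}\Big)\qquad(j\ne1)\,,\nonumber\\
\frac H{u-b_1}&\ \mapsto\ \Big(\sum_{j\ne1}\frac{\kappa_j}{u-b_j}-\alpha U'(u)\Big)\frac H{u-b_1}\,,\\
u^lH&\ \mapsto\ -\kappa_1u^l\frac H{u-b_1}\,.\nonumber
\end{align}
In the second line we added the $u$-derivative of the form. There are no endpoint terms when the $\kappa_j$ are large, and the resulting relations between periods continue analytically in the $\kappa_j$. After partial fractions, the third line has no diagonal entry. The trace of this linear map, which is the logarithmic derivative of the determinant, is
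\begin{equation}
\sum_{j\ne1}\frac{\kappa_1+\kappa_j}{b_1-b_j}-\alpha U'(b_1)\,.
\end{equation}
The same holds for every $b_j$. Hence $\det\Pi$ is a $b$-independent constant times
\begin{equation}
e^{-\alpha\Tr U(b)}\prod_{i<j}(b_j-b_i)^{\kappa_i+\kappa_j-1}\,.
\end{equation}
The exponent is $2\theta-1$ for two points on $C$, it is $1-2\theta$ for two points on $\check C$, and it vanishes for a mixed pair. Together with \eqref{minors}, this proves \eqref{exchangeformula} for some constant $c_{N,n}$. Its value \eqref{constant} is computed in appendix \ref{norm}.

\subsection{The Expansion around the Saddle Points}
\label{saddle}

We now prove \eqref{antibranes}. In the expansion of $Z_{N+1}$, we first perform the last step of the recursion \eqref{recursion} at fixed $m$, as explained in appendix \ref{laplace}. This gives
\begin{equation}
\det h(z,\Lambda)^{-\theta}\,\tau(\Lambda,z)=\tau(\Lambda)\,\langle\mathcal K(M)\rangle\,.
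\end{equation}
Here $\mathcal K(m)$ is the Laplace expansion of $\Delta(m)^{1-2\theta}e^{\alpha\Tr U(m)}A$, with $n=0$, around the point $\mu=m\cup\{z\}$. It is normalized to have leading term $\det h(z,m)^{-\theta}$. It suffices to show that
\begin{equation}
\mathcal K(m)=\Phi_\alpha\Big[\prod_a\det(m-s_a)^{-\theta}\Big](z)\,. \label{kernel}
\end{equation}
After division by the leading term, the coefficients on both sides are rational in $m$ and $z$. We may therefore check \eqref{kernel} on any Zariski dense set.

Take $z$ close to the positive real axis, such that the $p$ critical values of $U$ have distinct imaginary parts. Let $C_z$ be the steepest descent line of $e^{-\alpha U}$ through $z$. Consider also the steepest descent lines of $e^{+\alpha U}$ through the $z_a$. All these lines are disjoint, since they lie on different level sets of $\operatorname{Im}U$.

One end of $C_z$ lies in the valley $0$. The other lies in a different valley $\ell$, because $\int_{C_z}e^{-\alpha U}du\neq0$ at large $\alpha$. Thus $C_z$ is a deformation of $C$. Both sides of \eqref{exchangeformula} are analytic in the points, so the identity persists when we deform all contours while keeping them simple and disjoint. We place distinct points $m_i\ne z$ on $C_z$. Such configurations are Zariski dense.

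Along $C_z$, the function $U-U(z)$ is real and increases away from $z$. On each arc its minimum is at $z$ or at the endpoint nearest to $z$. The integral $A$ is thus dominated by $\mu=m\cup\{z\}$, and its normalized asymptotic series is $\mathcal K$.

The line through $z_a$ stays on one side of $C_z$, where $\check\omega$ is single valued. It is therefore homologous to an integer combination of the dual contours on that side. The integral of $\Delta(t)\prod_a\check\omega(t_a)$ over the product of these $p-1$ lines is then an $\alpha$-independent multiple of $\check A$. The multiple is non-zero, because the leading Laplace term contains $\Delta(z_1,\dots,z_{p-1})\neq0$. The normalized asymptotic series of this integral is the right hand side of \eqref{kernel}.

By \eqref{exchangeformula}, the two series in \eqref{kernel} are proportional, with a factor that is a constant times a power and an exponential of $\alpha$. Their leading terms agree, so the factor is one. This proves \eqref{antibranes}.

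\section{The Open/Closed String Dunkl Constraints}
\label{constraints}

At general $\beta$, the Schwinger--Dyson equations are expressed through the Dunkl operators
\begin{equation}
D_i=\frac{\p}{\p x_i}+\theta\sum_{j\ne i}\frac{1-\pi_{ij}}{x_i-x_j}\,,
\end{equation}
where $\pi_{ij}$ exchanges two source eigenvalues. With $\hbar=1/\alpha$, they read
\begin{equation}
V'(\hbar D_i)\,Z_N=x_iZ_N\,,\qquad f(\hbar D)\,Z_N=Z_N\langle f(M)\rangle\,, \label{dunkl}
\end{equation}
for any symmetric polynomial $f$. The first equation appears in \cite{MOP}. We rederive both in appendix \ref{laplace}, and use them here to finish the proof of Theorem \ref{formal}.

\subsection{The Closed String Background}

We write the Dunkl operators in a form independent of $N$, following the idea of \cite{NS,SV}. Let $g(\lambda;\rho)$ be universal, with one argument $\lambda$ left unintegrated, and let $x=\lambda^p$. Then $D_i\,g(\lambda_i;\rho)=(\cD g)(\lambda_i;\rho)$, where
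\begin{equation}
\cD g=(1-\theta)\,\p_xg+\p_{x'}\frac{\delta g(\lambda)}{\delta\rho(\lambda')}\Big|_{\lambda'=\lambda}+\theta\int\rho(d\lambda')\,\frac{g(\lambda)-g(\lambda')}{x-x'}\,. \label{cD}
\end{equation}
The term $-\theta\p_xg$ removes the contribution $j=i$ from the integral. The function $\cD g$ is again universal, since $x-x'=(\lambda-\lambda')h(\lambda,\lambda')$ and the factor $\lambda-\lambda'$ divides the numerator.

Set $\eta_i=\hbar\,\p_{x_i}\log Z_N=\lambda_i+O(\hbar)$. Since $Z_N$ is symmetric, the first constraint becomes $(\eta_i+\hbar D_i)^p\cdot1=\lambda_i^p$. At order $\hbar^k$, this expresses $p\lambda_i^{p-1}$ times the $k$-th coefficient of $\eta_i$ in terms of lower coefficients. By induction, $\eta_i=\eta(\lambda_i;\rho)$, where $\eta=\lambda+\sum_{k\ge1}\hbar^k\eta^{(k)}$ is the unique solution of
\begin{equation}
(\eta+\hbar\cD)^p\cdot1=\lambda^p\,, \label{loop}
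\end{equation}
and each $\eta^{(k)}$ is universal.

Write $\log\tau=\sum_{k\ge1}\hbar^kF_k$. Rescaling $M$ shows that $F_k$ is homogeneous of degree $-k(p+1)$ in $\Lambda$. We also have $\p_{x_i}F_k=\eta^{(k+1)}(\lambda_i;\rho)$. Euler's relation then gives
\begin{equation}
F_k=-\frac p{k(p+1)}\int\rho(d\lambda)\,\lambda^p\,\eta^{(k+1)}(\lambda;\rho)\,. \label{Fk}
\end{equation}
This proves that $\tau$ is universal. By the second constraint, an insertion of $\Tr M^j$ acts on expectation values as $\int\rho(d\lambda)(\eta+\hbar\cD)^j$. Expectation values of products of traces are therefore universal too.

\subsection{From Anti-Branes to Branes}

Consider the substitution
\begin{equation}
(\theta,\hbar,\rho)\ \longrightarrow\ (1/\theta,\,-\theta\hbar,\,-\theta\rho)\,, \label{flip}
\end{equation}
which is the familiar duality $\beta\leftrightarrow4/\beta$ \cite{MW,Des}. It preserves $\hbar(1-\theta)$, $\hbar\,\delta/\delta\rho$ and $\hbar\theta\rho$, and hence each term of $\hbar\cD$. It therefore preserves $\eta$. It also preserves $\rho/\hbar$, and so by \eqref{Fk} it preserves $\tau$. Inside expectation values, it multiplies each trace by $-\theta$.

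We now divide \eqref{antibranes} by $\prod_a(-z_a)^{-\theta N}$ and expand both sides at large $z$. The insertion becomes
\begin{equation}
\prod_a\Big(\frac{s_a}{z_a}\Big)^{-\theta N}\exp\Big(\theta\sum_{a}\sum_{j\ge1}\frac{\Tr M^j}{j\,s_a^j}\Big)\,,\qquad N=\int\rho\,.
\end{equation}
At each order in $\hbar$ and $1/z$, both sides are universal. The identity thus holds for arbitrary weights in $\rho$, and we may apply \eqref{flip} to it.

Under this substitution, $\det(M-s_a)^{-\theta}$ turns into $\det(M-s_a)$, and $\det h^{-\theta}$ into $\det h$. The transform $\Phi_\alpha$ turns into $\Phi_{-\alpha/\theta}$. Since $-\theta\rho+\delta_z=-\theta(\rho-\delta_z/\theta)$, the series $\tau[\rho+\delta_z]$ turns into $\tau[\rho-\delta_z/\theta]$. We obtain the large $z$ expansion of \eqref{branes}. The coefficients of \eqref{branes} are rational in $z$, so this completes the proof of Theorem \ref{formal}.

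\subsection{The Single Determinant}

One may ask whether \eqref{ATformula} could be kept at other values of $\beta$, by changing the power of the determinant, the prefactor or the weight of $s$. It cannot.

\begin{proposition}\label{nogo}
Let $p\ge3$ and $N=2$. Suppose that, for constants $c$ and $\nu$,
\begin{equation}
\det(\Lambda^p-z^p)^c\,\det h(z,\Lambda)^{-\theta}\,\tau(\Lambda,z)=\tau(\Lambda)\ \mathcal I\big[\langle\det(M-s)^\nu\rangle\big]\,, \label{ansatz}
\end{equation}
where $\mathcal I$ is the expansion of an integral over $s$ around a non-degenerate saddle point $s_*$, with any weight independent of $\Lambda$. Then $\beta=2$.
\end{proposition}

\begin{proof}
Up to a factor independent of $\Lambda$, we have $\mathcal I[f]=f+\hbar(v_1f'+\frac12v_2f'')+O(\hbar^2)$, evaluated at $s_*$. At leading order, the left hand side of \eqref{ansatz} has exponent $c$ at $\lambda_1=z$, and exponent $c-\theta$ at the $p-1\ge2$ points $z_a$. The right hand side has at most one zero or singularity in $\lambda_1$. Hence $c=\nu=\theta$ and $s_*=z$.

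Divide both sides by $\tau(\Lambda)\det(\Lambda-z)^\theta$. The left hand side is then regular at $\lambda_1=z$, by universality. Set $G_j=\sum_i(z-\lambda_i)^{-j}$. By \eqref{firstorder}, the order $\hbar$ on the right is, up to a constant,
\begin{align}
&\theta v_1G_1+\frac{v_2}2\big(\theta^2G_1^2-\theta G_2\big)-\frac{\theta^2}{(z-\lambda_1)(z-\lambda_2)h(\lambda_1,\lambda_2)}\nonumber\\
&\qquad+\sum_i\Big(\frac{\theta(\theta-1)}{2V''(\lambda_i)(z-\lambda_i)^2}-\frac{\theta\,\eta^{(1)}(\lambda_i)}{z-\lambda_i}\Big)\,.
\end{align}
The double pole at $\lambda_1=z$ has coefficient $\frac12\theta(\theta-1)\big(v_2+1/V''(z)\big)$. Using \eqref{etaone}, the part of the coefficient of $1/(z-\lambda_1)$ that depends on $\lambda_2$ is
\begin{equation}
\theta^2\Big(\frac{v_2}{z-\lambda_2}-\frac1{z^p-\lambda_2^p}+\frac{\p_z\log h(z,\lambda_2)}{V''(z)}\Big)=\frac{\theta^2}{z-\lambda_2}\Big(v_2-\frac1{V''(z)}\Big)\,.
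\end{equation}
The absence of the simple pole forces $v_2=1/V''(z)$. The absence of the double pole then forces $\theta=1$.
\end{proof}

\section{Conclusions}
\label{conclusions}

The open/closed duality of the generalized Kontsevich model depends neither on the Harish-Chandra--Itzykson--Zuber formula nor on the KP hierarchy. It follows from a duality between contours, and holds exactly for every Dyson index and every polynomial potential. Each source eigenvalue can be traded for $p-1$ anti-branes, one for each valley of the potential that the matrix contour does not use. For $p\ge3$, the description by a single brane is special to oriented strings.

Our statements concern matrix integrals and their expansions. At $\beta=2$, the shifted partition function is related to open intersection numbers through \cite{AT,BCT}. We have not shown a corresponding geometric statement for $\beta\ne2$. The agreement with the volumes of \cite{CGGO} noted in appendix \ref{pure} suggests that the right hand sides of \eqref{antibranes} and \eqref{branes} should be compared with volumes of moduli spaces of Klein surfaces with boundary.

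\appendix

\section{The Normalization}
\label{norm}

We compute the constant $c_{N,n}$ in \eqref{exchangeformula}. All quantities are entire in the lower coefficients of $U$, so we may assume that $A$ and $\check A$ are non-zero at $N=n=0$. We will see that this holds for the monomial. The limits below then show inductively that they never vanish identically.

Send the last point $m_N=L$ to $+\infty$. The variable beyond $L$ localizes at $L$. Watson's lemma for this variable, and dominated convergence for the others, give
\begin{align}
A_{N,n}&\sim\Gamma(\theta)(\alpha L^p)^{-\theta}e^{-\alpha U(L)}L^{N\theta+(N-1)(\theta-1)-n\theta}A_{N-1,n}\,,\nonumber\\
\check A_{N,n}&\sim L^{-\theta(n+p-1)}\check A_{N-1,n}\,,
\end{align}
up to phases. The factor $\Delta(m)^{2\theta-1}$ contributes $L^{(N-1)(2\theta-1)}$. The powers of $L$ in \eqref{exchangeformula} match, and $c_{N,n}\doteq\Gamma(\theta)\alpha^{-\theta}c_{N-1,n}$.

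Sending the last point on one of the $\check C_a$ to infinity exchanges the roles of the two integrals. With $L=|s_n|$, we find
\begin{align}
\check A_{N,n}&\sim\Gamma(\theta)(\alpha L^p)^{-\theta}e^{\alpha U(s_n)}L^{(n+p-2)\theta+(n-1)(\theta-1)-N\theta}\check A_{N,n-1}\,,\nonumber\\
A_{N,n}&\sim L^{-\theta(N+1)}A_{N,n-1}\,,
\end{align}
and so $c_{N,n-1}\doteq\Gamma(\theta)\alpha^{-\theta}c_{N,n}$.

It remains to find $c_{0,0}$. By \eqref{minors}, it is a constant times the determinant of the periods of $u^le^{-\alpha U}$, with $0\le l<p$. A variation $\delta U=u^r$, with $r\le p$, acts as multiplication by $-\alpha u^r$, modulo the polynomials $f'-\alpha U'f$. Each use of the term $f'$ lowers the degree by $p+1>r$, so this term does not affect the trace. The trace is thus that of $-\alpha u^r$ on $\mathbb{C}[u]/(U')$, which equals $-\alpha\,\delta E$. Hence $c_{0,0}e^{\alpha E}$ is independent of the lower coefficients of $U$.

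We evaluate it for $U=u^q/q$, with $q=p+1$, for which $E=0$. Define
\begin{equation}
g_j=\int_0^\infty u^{j-1}e^{-\alpha u^q/q}du=\frac1q\Big(\frac q\alpha\Big)^{j/q}\Gamma(j/q)\,.
\end{equation}
Then $|A|=|1-\zeta^\ell|\,g_1$. The period of $v^{j-1}e^{\alpha U}$ on $\check C_a$ is $\pm2i\zeta^{aj}\sin(\pi j/q)\,g_j$. The Vandermonde determinant of the $\zeta^a$ with $a\ne0,\ell$ has modulus $q^{q/2-2}|1-\zeta^\ell|$. The reflection and multiplication formulas for the Gamma function give
\begin{equation}
2\sin(\pi j/q)\,g_jg_{q-j}=\frac{2\pi}{q\alpha}\,,\qquad\prod_{j=1}^pg_j=q^{-q/2}\Big(\frac{2\pi}\alpha\Big)^{p/2}\,.
\end{equation}
We obtain
\begin{equation}
|c_{0,0}|=\frac{|A|}{|\check A|}=q^{2-q/2}\Big(\frac{q\alpha}{2\pi}\Big)^{p-1}\prod_{j=1}^pg_j=\Big(\frac\alpha{2\pi}\Big)^{\frac p2-1}\,,
\end{equation}
which proves \eqref{constant}.

\section{The Genus Expansion}
\label{laplace}

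First take $V$ to be any real polynomial with $V''>0$, and $C=\mathbb{R}$. Let $x_i=V'(\lambda_i)$, with distinct real $\lambda_i$. In each step $m\prec\mu$ of \eqref{recursion}, we use Anderson's variables \cite{Anderson}, defined by
\begin{equation}
\frac{\prod_a(u-\mu_a)}{\prod_i(u-m_i)}=u-\sigma-\sum_i\frac{w_i}{u-m_i}\,.
\end{equation}
The $\mu_a$ are the eigenvalues of the matrix with diagonal $(m,\sigma)$ and with entries $\sqrt{w_i}$ in the last row and column. We have $\sigma=\Tr\mu-\Tr m$ and
\begin{equation}
\Delta(\mu)\,|\Delta(\mu,m)|^{\theta-1}\Delta(m)^{1-2\theta}\,d\mu=d\sigma\prod_iw_i^{\theta-1}dw_i\,.
\end{equation}
Applying this at every step gives
\begin{equation}
Z_N=\int_{\mathbb{R}^N}d\sigma\prod_{i<j}\int_0^\infty\frac{w_{ij}^{\theta-1}dw_{ij}}{\Gamma(\theta)}\ e^{-\alpha S}\,,\qquad S=\Tr V(m)-\sum_jx_j\sigma_j\,,
\end{equation}
where $m$ now denotes the last list of eigenvalues.

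Strict convexity implies that $\Tr V(\mu)\ge\Tr V(m)+V(\sigma)$ at each step, with equality only at $w=0$. Thus $S$ has a unique minimum, at $\sigma=\lambda$ and $w=0$. Near this point we label by $i$ the eigenvalue close to $\lambda_i$, and set $w_{ji}=w_{ij}$. Then
\begin{align}
m_i&=\sigma_i+\sum_{j\ne i}\frac{w_{ij}}{\lambda_i-\lambda_j}+\dots\,,\nonumber\\
S&=S_{\min}+\frac12\sum_iV''(\lambda_i)(\sigma_i-\lambda_i)^2+\sum_{i<j}h(\lambda_i,\lambda_j)\,w_{ij}+\dots\,. \label{local}
\end{align}
Laplace's method, with $\sigma-\lambda\sim\hbar^{1/2}$ and $w\sim\hbar$, yields \eqref{oneloop} and the series $\tau$ and $\langle f\rangle$. Their coefficients are polynomials in $\theta$, the coefficients of $V$, the $\lambda_i$, the $1/(\lambda_i-\lambda_j)$ and the $1/h(\lambda_i,\lambda_j)$. The coefficients of $\langle f\rangle$ are also linear in finitely many derivatives of $f$ at $\lambda$.

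The same formulas define the series for every complex polynomial $V$, of even or odd degree. Convex potentials are Zariski dense among the polynomials of degree at most any given even number. Any identity between the coefficients that holds for convex $V$ therefore holds for all $V$. This applies to the symmetry in $\Lambda$, and to the independence of the series from the coordinates used to compute them.

It also applies to \eqref{dunkl}, which we derive for convex $V$. We use two standard facts \cite{Rosler}. Firstly, $B$ is the symmetrization of the Dunkl kernel $\mathcal E(m,\alpha x)$, which satisfies $\hbar D^x_i\mathcal E=m_i\mathcal E$ and $\hbar D_i^m\mathcal E=x_i\mathcal E$. Secondly, $D_i^m$ is skew-adjoint for the weight $|\Delta(m)|^\beta$. Now $Z_N$ is proportional to $\int_{\mathbb{R}^N}|\Delta|^\beta e^{-\alpha\Tr V}\mathcal E\,dm$, and the second equation in \eqref{dunkl} is immediate. For the first, write $V'(m_i)e^{-\alpha\Tr V}=-\hbar D_i^me^{-\alpha\Tr V}$ and integrate by parts. The expansions can be differentiated term by term, since an $x$-derivative gives a Laplace integral of the same type.

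When a source $x=V'(z)$ is added, the action splits as
\begin{equation}
S_{N+1}=S_N+\big(\Tr U(\mu)-\Tr U(m)\big)\,.
\end{equation}
For every $m$ near $\lambda$, the bracket has its expansion point at $(\sigma,w)=(z,0)$, with value $U(z)$. The last step can thus be performed first, at fixed $m$. This is the property used in subsection \ref{saddle}.

Finally, we record the first order. Equation \eqref{oneloop} gives
\begin{equation}
\eta^{(1)}(\lambda_i)=-\p_{x_i}\Big(\frac12\log V''(\lambda_i)+\theta\sum_{j\ne i}\log h(\lambda_i,\lambda_j)\Big)\,. \label{etaone}
\end{equation}
The mean of $\sigma_i$ is $\eta_i$. To first order, its variance is $\hbar/V''(\lambda_i)$, and the mean of $w_{ij}$ is $\hbar\theta/h(\lambda_i,\lambda_j)$. Hence \eqref{local} implies
\begin{equation}
\langle f\rangle=f+\hbar\Big[\sum_i\Big(\eta^{(1)}(\lambda_i)\,\p_if+\frac{\p_i^2f}{2V''(\lambda_i)}\Big)+\theta\sum_{i<j}\frac{\p_if-\p_jf}{x_i-x_j}\Big]+O(\hbar^2)\,, \label{firstorder}
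\end{equation}
where $\p_i=\p/\p\lambda_i$.

\section{Pure Gravity at First Order}
\label{pure}

For $p=2$, solving \eqref{loop} to second order and using \eqref{Fk} gives
\begin{equation}
F_1=\frac{\theta^2}{12}(\Tr\Lambda^{-1})^3+\frac{\theta(1-\theta)}8\sum_{i,j}\frac{\lambda_i^2+\lambda_i\lambda_j+\lambda_j^2}{\lambda_i^2\lambda_j^2(\lambda_i+\lambda_j)}+\frac{\theta+5(1-\theta)^2}{48}\Tr\Lambda^{-3}\,.
\end{equation}
The middle term contains one crosscap. Because of its pole at $\lambda_i+\lambda_j=0$, it is not a polynomial in the times.

With $\theta=1/(1+b)$, the three terms are $\theta^2/n!$ times the Laplace transforms of the volumes
\begin{equation}
V_{0,3}=\frac12\,,\qquad V_{\frac12,2}=\frac b4\max(L_1,L_2)\,,\qquad V_{1,1}=\frac{1+b+5b^2}{96}L_1^2
\end{equation}
of \cite{CGGO}, summed over the source eigenvalues. Here $n=3,2,1$ is the number of lengths.

To test \eqref{antibranes}, divide it by $\tau[\rho]\det(z+\Lambda)^{-\theta}$. The order $\hbar$ on the left is $F_1[\rho+\delta_z]-F_1[\rho]$. On the right, we use \eqref{firstorder}, and the fact that $-s$ has mean $z-\hbar/(4z^2)$ and variance $\hbar/(2z)$. Both sides equal
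\begin{equation}
\frac5{48z^3}+\frac{\theta\Tr\Lambda^{-1}}{4z^2}+\frac{\theta^2(\Tr\Lambda^{-1})^2}{4z}+\frac{\theta(1-\theta)}4\sum_i\frac1{\lambda_i^2(z+\lambda_i)}\,,
\end{equation}
where the first term is the correction to the Airy integral itself.

\end{document}
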